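\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\refname{On the literature}
\def\qed{\hfill\rule{5pt}{5pt}\medskip}
\def\pf{\noindent{\bf Proof:} }
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\g{\mathfrak g}
\def\fs{\mathfrak s}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fk{\mathfrak k}
\def\act{\triangleright}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\title{\sf On the Module that Houses Casimir's Ghost}
\author{Claude}
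\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Scasimir of $osp(1|2n)$ spans one summand of a finite dimensional module
$\Omega$, which lies in the enveloping superalgebra and carries a nonstandard
adjoint action. We decompose $\Omega$ into indecomposable summands for every
finite dimensional complex Lie superalgebra. Only the perfect ideals that are
basic classical modulo their centre make it split. The summands are pairwise
non-isomorphic, and we give their number and their characters over these ideals.
As a consequence we find all Lie superalgebras for which the nonstandard and the
usual adjoint actions are isomorphic.
\end{abstract}

\section{On Lie superalgebras and their ghosts}

The enveloping superalgebra of $osp(1|2)$ contains an even element that
anticommutes with the odd generators and squares to a Casimir operator
\cite{Pi}. Arnaudon, Bauer and Frappat \cite{ABF} and Musson \cite{Mu} found such
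an element, the Scasimir, for every $osp(1|2n)$. In \cite{ABF} it comes from a
stronger result. The antisymmetrized products of odd generators span a space
$\Omega$ which is stable under a nonstandard adjoint action, and
\begin{equation}\label{eq:abf}
\Omega\simeq\cV_0\oplus\cV_1\oplus\dots\oplus\cV_n ,
\end{equation}
where $\cV_j$ is the simple module of highest weight $(1^j,0^{n-j})$. The
Scasimir spans $\cV_0$.

The module $\Omega$ exists for any Lie superalgebra $\g$, and its invariant
vector is well understood. Gorelik \cite{Go} showed that there is one, unique up
to a scalar, when $\Lambda^{\rm top}\g_1$ is a trivial $\g_0$-module. Duflo and
Petracci \cite{DP} gave a formula for it. Scheunert and Zhang \cite{SZ} studied
the same vector as an invariant integral, and obtained it in examples from the
action of a Casimir operator. Sherman \cite{Sh} used it to build ghost
distributions on supersymmetric spaces. The recent Harish-Chandra theorem of
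\cite{RSSS} describes the invariant operators on such spaces when there is an
Iwasawa decomposition, which the pair $(\g,\g_0)$ behind $\Omega$ does not have.
For a given $gl(m|n)$ or $osp(M|2n)$, the summands of $\Omega$ could be extracted
from the characters of projective modules found in \cite{Br,GS}. We do not use
these characters, and we know of no earlier general form of (\ref{eq:abf}).

Our aim is to extend (\ref{eq:abf}) itself, with no hypothesis on $\g$. For a
basic classical superalgebra, $\Omega$ has exactly one indecomposable summand for
each central character that it meets, and we list these characters. For an
arbitrary $\g$, consider the perfect ideals that are basic classical modulo their
centre. The indecomposable summands of $\Omega$ are obtained by choosing one
listed character for each such ideal (Theorem \ref{main}). In particular $\Omega$
is indecomposable if and only if there is no such ideal. Subalgebras and
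quotients of basic classical type do not suffice to split it.

Notation fills the rest of this section. Section \ref{s:action} introduces the
endomorphism algebra of $\Omega$. Section \ref{s:basic} treats the basic
superalgebras, and section \ref{s:inert} shows that all other minimal ideals are
invisible to idempotents. The theorem follows by induction in section
\ref{s:main}. Section \ref{s:scasimir} returns to the Scasimir and to the
conjecture of \cite{ABF} on the two adjoint actions.

\bigskip

Lie superalgebras $\g=\g_0\oplus\g_1$ are complex and finite dimensional. Ideals
and modules are $\ZZ_2$-graded. Homomorphisms of modules may be even or odd. The
component of degree $j$ of a $\ZZ$-graded space $Y$ is written $Y(j)$. We call
\emph{basic} the simple superalgebras
\[
sl(m|n)\ (m>n\ge1),\quad psl(n|n)\ (n\ge2),\quad osp(M|2n)\ (M,n\ge1),
\]
together with $D(2,1;\alpha)$, $G(3)$ and $F(4)$. We use the following known
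facts.

\begin{itemize}
\item[(F1)] \cite{K1} A simple Lie superalgebra $\fs$ is a Lie algebra, or basic,
or one of $P(n-1)$, $Q(n-1)$ ($n\ge3$), or of Cartan type: $W(n)$ ($n\ge3$),
$S(n)$ ($n\ge4$), $\tilde S(n)$ ($n\ge4$ even), $H(n)$ ($n\ge5$). Its even part
is not solvable, and equals $[\fs_1,\fs_1]$ if $\fs_1\ne0$. In Cartan type, every
derivation is the sum of an inner one and of one that preserves the standard
filtration.
\item[(F2)] \cite{K1} If $\fs$ is basic, then $\fs_0$ is reductive and acts
semisimply on $\fs$. No constituent of $\fs_1$ is trivial or occurs in $\fs_0$.
Either $\fs_1$ is irreducible, or there is a grading
$\fs=\fs(-1)\oplus\fs_0\oplus\fs(1)$ with $\fs(\pm1)$ irreducible.
\item[(F3)] \cite{K1,Ch} A minimal ideal of a Lie superalgebra is abelian or
isomorphic to $\fs\otimes\Lambda(q)$, where $\fs$ is simple and $\Lambda(q)$ is
the Grassmann algebra on $\xi_1,\dots,\xi_q$, $q\ge0$. Moreover
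$\Der(\fs\otimes\Lambda(q))=\Der(\fs)\otimes\Lambda(q)\oplus W(q)$.
\item[(F4)] \cite{K2,Se} Let $\fs$ be basic or $gl(m|n)$, and consider the finite
dimensional modules that are semisimple over $\fs_0$. An indecomposable
projective module has a simple socle, isomorphic to its head. A simple module is
projective if and only if it is typical.
\end{itemize}

\section{On the nonstandard action and its commutant\label{s:action}}

The nonstandard action of $\g$ on $\cU=\cU(\g)$ is given, for $X\in\g_0$,
$x\in\g_1$ and homogeneous $u$, by
\[
X\act u=Xu-uX,\qquad x\act u=xu+(-1)^{|u|}ux .
\]
Let $\beta:\Lambda\g_1\to\cU$ be the antisymmetrization map, and let
$\Omega=\Omega(\g)$ be its image.

\begin{prop}[\cite{Go,DP}]
The space $\Omega$ is a submodule for $\act$, and $u\mapsto u\act1$ induces an
isomorphism of $\g$-modules $\cU/\cU\g_0\to\Omega$.
\end{prop}

\pf Let $y$ be a combination of odd generators with anticommuting coefficients.
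Then $y\act y^k=2y^{k+1}$, so that $\beta(w)\act1=2^k\beta(w)$ for
$w\in\Lambda^k\g_1$. Now $\g_0\act1=0$, and
$\cU=\beta(\Lambda\g_1)\oplus\cU\g_0$ by the Poincar\'e--Birkhoff--Witt theorem.
\qed

From now on we regard $\Omega$ as $\cU/\cU\g_0$, with $\g$ acting by left
multiplication. As a $\g_0$-module we identify it with $\Lambda\g_1$ through
$\beta$. Let $E(\g)=\End_\g(\Omega)$. The map $\varphi\mapsto\varphi(1)$
identifies $E(\g)$ with $(\Lambda\g_1)^{\g_0}$ as a vector space. The exterior
degree filters $E(\g)$, and the associated graded algebra is
$(\Lambda\g_1)^{\g_0}$. Decomposing $\Omega$ amounts to finding the even
idempotents of $E(\g)$.

The first lemma is a classical argument of Lichnerowicz \cite{Li}, applied to the
pair $(\g,\g_0)$.

\begin{lemma}\label{l:comm}
If $\g_0$ is reductive and acts semisimply on $\g$, then $E(\g)$ is
supercommutative. Its idempotents are therefore central and finite in number. If
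$\g$ is $\ZZ$-graded, they have degree zero.
\end{lemma}

\pf By semisimplicity, $E(\g)$ is the opposite of $\cU^{\g_0}/J$, where
$J=\cU^{\g_0}\cap\cU\g_0$. We have $\cU\g_0\subset\g_0\cU+[\g_0,\cU]$, and
similarly with the sides exchanged. Projecting on the invariants gives
$J=\cU^{\g_0}\cap\g_0\cU$. Hence $J$ is preserved by the anti-automorphism of the
superalgebra $\cU$ that equals $-1$ on $\g_0$ and $+1$ on $\g_1$. This
anti-automorphism fixes $\beta(\Lambda\g_1)$ pointwise, so it induces the
identity on $\cU^{\g_0}/J$. This proves supercommutativity. A grading gives an
action of the connected group $\CC^*$, which fixes each of the finitely many
idempotents.
\qed

For an ideal $I$ we have $\Omega(\g/I)=\Omega/I\Omega$, whence an algebra
homomorphism
\[
\pi_I:E(\g)\longrightarrow E(\g/I).
\]
On invariant vectors it is induced by $\Lambda\g_1\to\Lambda(\g_1/I_1)$. We say
that $I$ is \emph{inert} if every even element of $\ker\pi_I$ is nilpotent.

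The \emph{support} of $w\in\Lambda Y$ is the smallest subspace $S\subset Y$ with
$w\in\Lambda S$. It is spanned by the vectors obtained by contracting each
component $w_k\in\Lambda^kY$ with $k-1$ linear forms. If $w$ is an eigenvector of
an operator on $Y$, extended as a derivation, then this operator preserves
$\supp w$.

\begin{lemma}\label{l:supp}
For $\varphi\in E(\g)$, the support of $\pi_I(\varphi)(1)$ lies in the image of
$\g_1^{I_0}$ in $\g_1/I_1$.
\end{lemma}

\pf The linear forms on $\g_1$ that vanish on $I_1$ are $I_0$-invariant, and so
is $\varphi(1)$. The contractions that span the support thus lift to invariant
vectors of $\g_1$.
\qed

\begin{lemma}\label{l:head}
Suppose that every finite dimensional simple $I$-module with a nonzero
$I_0$-invariant vector is trivial. Then $I$ is inert.
\end{lemma}

\pf Let $\Omega_{[j]}$ be the $I$-submodule generated by the vectors
$y_1\cdots y_k\cdot1$ with $y_i\in\g_1$ and $k\le j$, and put $\Omega_{[-1]}=0$.
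For $X\in I_0$,
\[
Xy_1\cdots y_j\cdot1=\sum_iy_1\cdots[X,y_i]\cdots y_j\cdot1\in\Omega_{[j-1]},
\]
as one sees by moving the elements of $I$ to the left. Let $L$ be a simple
quotient of the $I$-module $\Omega$, and take the least $j$ for which
$\Omega_{[j]}$ has a nonzero image in $L$. Some $y_1\cdots y_j\cdot1$ then gives
a nonzero $I_0$-invariant vector, so $L$ is trivial. Thus $I\Omega$ lies in the
radical of the $I$-module $\Omega$. An endomorphism with image in the radical is
nilpotent.
\qed

\section{On the basic superalgebras\label{s:basic}}

Let $\fs$ be basic. Put $\hat\fs=gl(m|n)$ if $\fs$ is $sl(m|n)$ or, for $m=n$,
$psl(n|n)$. Put $\hat\fs=\fs$ otherwise. In the first case the identity matrix
acts trivially on $\Omega(\hat\fs)$, which restricts to $\Omega(\fs)$, and
$E(\hat\fs)$ is the part of degree zero of $E(\fs)$. By Lemma \ref{l:comm} these
two algebras have the same idempotents.

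Choose positive even and odd roots $\Delta_0^+$, $\Delta_1^+$ of $\hat\fs$. Let
$\rho=\rho_0-\rho_1$ as usual, and let $W$ be the Weyl group of $\hat\fs_0$.
Define
\[
D_0=\prod_{\alpha\in\Delta_0^+}(e^{\alpha/2}-e^{-\alpha/2}),\quad
D_1=\prod_{\alpha\in\Delta_1^+}(e^{\alpha/2}+e^{-\alpha/2}),\quad
D_0D_1=\sum_\nu c_\nu e^\nu .
\]
Let $\chi_\nu$ be the central character of the Verma module of $\hat\fs$ with
highest weight $\nu-\rho$, and put $\cX(\fs)=\{\chi_\nu: c_\nu\ne0\}$. Let
$P_\chi\subset\Omega(\fs)$ be the generalized eigenspace of the centre of
$\cU(\hat\fs)$ for the character $\chi$.

\begin{prop}\label{p:basic}
We have $\Omega(\fs)=\bigoplus_{\chi\in\cX(\fs)}P_\chi$. Each of these $P_\chi$
is an indecomposable projective $\fs$-module, with
\begin{equation}\label{eq:ch}
\ch P_\chi=\frac{D_1}{D_0}\sum_{\nu:\ \chi_\nu=\chi}c_\nu e^\nu ,
\qquad \dim\End_{\hat\fs}P_\chi=2^k ,
\end{equation}
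where $k$ is the degree of atypicality of $\chi$. The number $N(\fs)$ of summands
is as follows, $[t^n]$ denoting the coefficient of $t^n$.
\[
\begin{array}{c|c}
\fs&N(\fs)\\ \hline
sl(m|n),\ psl(n|n)\ (m=n)&[t^n]\,(1+t+t^2)^{l}(1+t)^{m+n-2l},\quad
l=\lfloor\frac{m+n}2\rfloor\\[2pt]
osp(M|2n)&[t^n]\,(1-t)^{-\lceil M/2\rceil-1}(1-t^2)^{-\lfloor M/2\rfloor}\\[2pt]
D(2,1;\alpha)\not\simeq osp(4|2)&4\\
G(3),\ F(4)&7
\end{array}
\]
\end{prop}

The proof occupies this section, and it also lists the weights $\nu$ that belong
to each $\chi$.

\subsection{On characters and the centre}

The module $\Omega$ is projective because it is induced from the even part. Its
character is $D_1^2=\sum c_\nu e^\nu D_1/D_0$, and $e^\nu D_1/D_0$ is the
character of the Verma module of highest weight $\nu-\rho$. The character of
$P_\chi$ is a combination, possibly infinite, of Verma characters with central
character $\chi$. Such expansions are unique, which gives the first formula in
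(\ref{eq:ch}). In particular $P_\chi\ne0$ exactly for $\chi\in\cX(\fs)$.

Next, $\End_{\hat\fs}P_\chi=\Hom_{\hat\fs}(\Omega,P_\chi)=P_\chi^{\hat\fs_0}$. By
Weyl's formula its dimension is $|W|^{-1}$ times the constant term of
$\ch P_\chi\cdot D_0\bar D_0$, where the bar sends $e^\nu$ to $e^{-\nu}$. Since
$\bar D_1=D_1$ and $c_\nu$ is anti-invariant under $W$, we get
\begin{equation}\label{eq:end}
\dim\End_{\hat\fs}P_\chi=\sum_{\nu\ {\rm dominant},\ \chi_\nu=\chi}c_\nu^2 ,
\end{equation}
where dominance refers to $\hat\fs_0$.

Now let $\hat\fs$ be $gl(m|n)$ or $osp(M|2n)$, and write
$\nu=\sum a_i\varepsilon_i+\sum b_j\delta_j$ in the usual coordinates. By the
Harish-Chandra theorem for these superalgebras (see \cite[Chapter 2]{CW}), there
are central elements $z_k$ with
\[
\chi_\nu(z_k)=\sum a_i^k-\sum(-b_j)^k ,
\]
where $k$ is even in the orthosymplectic case. The symbol of $z_k$ is a nonzero
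multiple of the function $\str Z^k$ of the generic matrix $Z\in\hat\fs$.

We claim that the $z_k$ generate $E(\hat\fs)$. On the odd part, $Z$ has
off-diagonal blocks $A$ and $B$ with anticommuting entries. The leading term of
$z_{2k}\cdot1\in\Lambda\hat\fs_1$ is thus a nonzero multiple of $\tr(AB)^k$,
whenever this trace is not zero. It suffices to see that these traces generate
$(\Lambda\hat\fs_1)^{\hat\fs_0}$. For $gl(m|n)$ this is the first fundamental
theorem of invariant theory \cite{We}. For $osp(M|2n)$, the same theorem says
that the $sp(2n)$-invariants are generated by the entries of $AB$, which is a
symmetric $M\times M$ matrix with commuting entries. The $so(M)$-invariants of a
symmetric matrix are generated by the traces of its powers. This proves the
claim.

It follows that the joint generalized eigenspaces of the $z_k$ are
indecomposable, so they are the $P_\chi$. Hence two weights occurring in $D_0D_1$
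have the same central character if and only if they give the same rational
function
\[
f_\nu(t)=\frac{\prod(t-a_i)}{\prod(t+b_j)}\quad\mbox{for }gl(m|n),\qquad
f_\nu(t)=\frac{\prod(t^2-a_i^2)}{\prod(t^2-b_j^2)}\quad\mbox{for }osp(M|2n).
\]

\subsection{On $gl(m|n)$}

Changing the signs of the $e^{\delta_j}$ turns $D_0D_1$ into a multiple of the
Weyl denominator of $gl(m+n)$. Let
$R=\{\frac{m+n-1}2,\frac{m+n-3}2,\dots,-\frac{m+n-1}2\}$. The dominant weights in
$D_0D_1$ therefore correspond to the subsets $T\subset R$ with $n$ elements: the
$b_j$ run over $T$ and the $a_i$ over $R\setminus T$. All their coefficients are
$\pm1$, and
\[
f_\nu(t)=\prod_{a\in R}(t-a)\Big/\prod_{b\in T}(t^2-b^2).
\]
So $\cX(\fs)$ is the set of multisets $\{|b|:b\in T\}$. Each of the $l$ positive
elements of $R$ may occur $0$, $1$ or $2$ times, and $0$, if it lies in $R$, at
most once. This gives $N(\fs)$. If $k$ positive values occur exactly once, the
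multiset comes from $2^k$ subsets, and there are $k$ coincidences $a_i=-b_j$. By
(\ref{eq:end}) this proves the second formula in (\ref{eq:ch}).

\subsection{On $osp(M|2n)$}

Put $m=\lfloor M/2\rfloor$ and $K=M/2+n$. Let $R=\{K,K-1,\dots\}$ be the set of
the $m+n+1$ nonnegative elements of $K-\ZZ_{\ge0}$. Write $x_i=e^{\varepsilon_i}$
and $y_j=e^{\delta_j}$. Up to sign, $D_0D_1$ is the Vandermonde determinant of
the $m+n$ quantities $x_i+x_i^{-1}$ and $-y_j-y_j^{-1}$, multiplied by
$\prod(y_j-y_j^{-1})$. For odd $M$ there is a further factor
$\prod(x_i^{1/2}-x_i^{-1/2})\prod(y_j^{1/2}+y_j^{-1/2})$.

Replace powers by Chebyshev polynomials in this determinant. Then $\pm D_0D_1$
becomes a determinant with columns $a\in R\setminus\{K\}$ and entries
\[
x_i^a+(-1)^Mx_i^{-a},\qquad
\pm\big((y_j^{a+1}-y_j^{-a-1})-(y_j^{a-1}-y_j^{1-a})\big).
\]
The sign depends only on $a$, and the column $a=0$, if present, is halved.

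To expand it, choose a set $T$ of $n$ columns for the rows $y_j$, and for each
$a\in T$ a target $b(a)=|a\pm1|\ne0$. Repeated targets give zero. Any other
choice contributes, with coefficient $\pm1$, the $W$-alternating sum of the
dominant weight $\nu$ with
\[
\{a_i\}=R\setminus(T\cup\{K\}),\qquad\{b_j\}=b(T).
\]
When $0\in T$, it also contributes the weight in which the last $a_i$ has the
opposite sign.

Draw an arrow from each $a\in T$ to $b(a)$, and forget the directions. The result
is a graph $\Gamma$ on $R$ with $n$ edges, with the following properties.
\begin{itemize}
\item Each component is a path through consecutive vertices (possibly a single
vertex), or a double edge between two consecutive vertices, or a loop at
$\frac12$.
\item The vertex $K$, and the vertex $0$ if $M$ is even, lie on paths.
\end{itemize}
All such graphs occur. The directions are recovered by orienting each path from
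one end to the other, towards $K$ or away from $0$ if it contains one of these
vertices. No path contains both, since it would need $m+n>n$ edges.

If $d(a)$ is the degree of the vertex $a$, a loop counting twice, then
\[
f_\nu(t)=\prod_{a\in R\setminus\{K\}}(t^2-a^2)\Big/\prod_{a\in R}(t^2-a^2)^{d(a)}.
\]
The degrees determine $\Gamma$, as one sees by working down from $K$. Different
orientations of one graph have different sets $T$. So there is no cancellation,
all nonzero $c_\nu$ are $\pm1$, and $\cX(\fs)$ is the set of these graphs.

Let $k$ be the number of paths that have an edge and do not contain $K$. Each of
them offers two choices: its orientation or, if it contains $0$, the sign of the
last $a_i$. So $\Gamma$ carries $2^k$ dominant weights. The terminal vertices of
these $k$ paths are exactly the coincidences $|a_i|=b_j$. This gives the second
formula in (\ref{eq:ch}).

Finally we count the graphs, with a factor $t$ for each edge. There are
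$|R|-n=m+1$ paths, each contributing $(1-t)^{-1}$. The $m$ gaps between them are
filled with double edges, and each contributes $(1-t^2)^{-1}$. For odd $M$ there
is also a gap below the first path. It may contain the loop, and contributes
$(1+t)/(1-t^2)=(1-t)^{-1}$. This gives $N(\fs)$.

For $M=1$ the graph is determined by the length $j$ of its only path. Then $k=0$
and $\nu=\rho+\delta_1+\dots+\delta_j$, and we recover (\ref{eq:abf}).

\subsection{On the exceptional superalgebras}

Here $\fs_0=sl(2)\oplus\fk$ and $\fs_1=\CC^2\otimes V$, where $(\fk,\dim V)$ is
$(sl(2)\oplus sl(2),4)$, $(G_2,7)$ or $(so(7),8)$. Let $\omega$ be the highest
weight of $\CC^2$ and $v=\dim V$. Then
$D_1=\sum_je^{(j-v/2)\omega}\ch\Lambda^jV$. So the dominant weights in $D_0D_1$
are the $\nu=b\omega+\mu+\rho_\fk$ with $b>0$, and $c_\nu$ is the multiplicity of
the simple $\fk$-module of highest weight $\mu$ in
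\[
\Lambda^{b+v/2-1}V-\Lambda^{b+v/2+1}V .
\]
The tables give these virtual modules, named by dimension. Below each constituent
is the eigenvalue $(\nu,\nu)-(\rho,\rho)$ of the quadratic Casimir of $\fs$.

For $D(2,1;\alpha)$ the odd roots are
$\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$, with $\omega=\varepsilon_1$.
The numbers $\kappa_i=(\varepsilon_i,\varepsilon_i)$ are nonzero and have sum
zero. They are distinct unless $\fs\simeq osp(4|2)$, a case already treated. For
$G(3)$ and $F(4)$ we give the short roots of $\fk$ square length $1$, so that
$(\omega,\omega)$ is $-1$ and $-\frac34$ respectively.
\[
\begin{array}{c|c|c|c}
D(2,1;\alpha)&b=3&b=2&b=1\\ \hline
\mbox{module}&1&(2,2)&(3,1)+(1,3)-1\\
\mbox{Casimir}&8\kappa_1&0&8\kappa_2,\ 8\kappa_3,\ 0
\end{array}
\]
\[
\begin{array}{c|c|c|c|c|c}
G(3)&b=9/2&b=7/2&b=5/2&b=3/2&b=1/2\\ \hline
\mbox{module}&1&7&7+14-1&1+27&1+27-14\\
\mbox{Casimir}&-14&0&6,\ 12,\ 0&4,\ 18&6,\ 20,\ 18
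\end{array}
\]
\[
\begin{array}{c|c|c|c|c|c}
F(4)&b=5&b=4&b=3&b=2&b=1\\ \hline
\mbox{module}&1&8&7+21-1&48&1+27+35-21\\
\mbox{Casimir}&-12&0&6,\ 10,\ 0&16&6,\ 20,\ 18,\ 16
\end{array}
\]
There are $4$, $7$ and $7$ distinct eigenvalues, each occurring once or twice.
The weights with a repeated eigenvalue are all atypical:
\begin{itemize}
\item For $D(2,1;\alpha)$ they are multiples of the isotropic root
$\varepsilon_1+\varepsilon_2+\varepsilon_3$.
\item For $G(3)$, $\nu$ is atypical when $b$ is the product of $\mu+\rho_\fk$
with a short root. For the modules $1,7,14,27$ these products are
$\{\frac12,2,\frac52\}$, $\{1,\frac52,\frac72\}$, $\{\frac12,\frac72,4\}$,
$\{\frac32,3,\frac92\}$, up to sign.
\item For $F(4)$, $\nu$ is atypical when $3b/2$ is a signed sum of the
coordinates of $\mu+\rho_\fk$. For the modules $1,7,8,21,48$ these coordinates
are $(\frac52,\frac32,\frac12)$, $(\frac72,\frac32,\frac12)$, $(3,2,1)$,
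$(\frac72,\frac52,\frac12)$, $(4,2,1)$.
\end{itemize}

By (F4), a projective module with only scalar endomorphisms is simple and
typical. By (\ref{eq:end}), this applies to the generalized eigenspace of an
eigenvalue that occurs once. For a repeated eigenvalue, the generalized
eigenspace has an endomorphism algebra of dimension two. If it split, both
summands would have only scalar endomorphisms and would be typical, which is
false. So it is indecomposable, and it is a single $P_\chi$, with $k=1$. This
ends the proof of Proposition \ref{p:basic}.
\qed

\section{On the other minimal ideals\label{s:inert}}

\begin{prop}\label{p:inert}
Let $\g$ be any Lie superalgebra. A minimal ideal $I$ of $\g$ that is not a basic
superalgebra is inert.
\end{prop}

We go through the cases given by (F1) and (F3).

\subsection{On the cases covered by Lemma \ref{l:head}}

Suppose that $I$ is abelian, or that $I=\fs\otimes\Lambda(q)$ with $\fs$ a Lie
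algebra and $q\le1$. Then $I_1$ is an odd abelian ideal of $I$, so it acts by
zero on simple $I$-modules. Lemma \ref{l:head} applies.

Suppose that $I$ is $Q(n-1)$ or $P(n-1)$, so that $I_0=sl(n)$. We show that
$E(I)$ has no idempotent other than $0$ and $1$.

For $Q(n-1)$, the $I_0$-module $I_1$ is the adjoint one. Hence
$(\Lambda I_1)^{I_0}$ is generated by odd elements, by the theorem of Hopf,
Koszul and Samelson. So is $E(I)$, which is supercommutative by Lemma
\ref{l:comm}. It is therefore local.

For $P(n-1)$ we have $I_1=S^2\CC^n\oplus\Lambda^2(\CC^n)^*$, with the summands in
degrees $1$ and $-1$ of a grading. By Lemma \ref{l:comm}, idempotents have degree
zero, so they are $gl(n)$-invariant. The $gl(n)$-invariants of $\Lambda I_1$ are
generated by the traces $\tr(AB)^k$, where $A$ is symmetric, $B$ is skew, and the
entries anticommute. The transpose of $AB$ is $BA$, so that
$\tr(AB)^k=\tr(BA)^k=-\tr(AB)^k$. Only the scalars remain.

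In both cases $\Omega(I)$ is an indecomposable projective module. It has a unique
simple quotient, the trivial one. A simple module with an $I_0$-invariant vector
is a quotient of $\Omega(I)$ up to parity, so Lemma \ref{l:head} applies again.

\subsection{On a positivity argument}

Two families remain:
\begin{itemize}
\item[(a)] $I=\fs\otimes\Lambda(q)$, where $q\ge2$, or $q=1$ and $\fs_1\ne0$;
\item[(b)] $I=\fs$ is of Cartan type.
\end{itemize}
Here $I$ may have nontrivial simple modules with an $I_0$-invariant vector, and
we use a filtration instead.

In case (a), let $I^j=\fs\otimes\Lambda^{\ge j}(q)$. In case (b), let
$I=I^{-1}\supset I^0\supset\cdots$ be the standard filtration. Then $\gr I$ is
$W(n)$, $S(n)$ or $H(n)$, and the parity of $(\gr I)(j)$ is that of $j$. Define
\[
\g^{-1}=\g,\qquad \g^0=\{x\in\g:[x,I^j]\subset I^j\mbox{ for all }j\},\qquad
\g^j=I^j\quad(j\ge1).
\]
By (F1) and (F3), this is a filtration of Lie superalgebras, and
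$\g_0\subset\g^0$. Put $Y=\gr\g_1$. In case (a), $Y(-1)$ acts on $\gr I$ as a
subspace of the span of the $\partial_i=\partial/\partial\xi_i$. In case (b),
$Y(-1)=(\gr I)(-1)$. In both cases $Y(j)\subset\gr I_1$ for $j\ge1$. We grade
$\Lambda Y$ by giving $Y(j)$ degree $j$.

\begin{lemma}\label{l:X}
Unless we are in case (b) with $I=H(5)$, there are $d\in\{1,2\}$ and
$X\in(\gr I_0)(d)$ such that $(\ad X)^{2/d}$ is injective on $Y(-1)$, and its
image contains no nonzero $(\gr I_0)(0)$-submodule of $Y(1)$.
\end{lemma}

\pf In case (a) we have $(\gr I_0)(0)=\fs_0$. If $q\ge2$, choose an
$sl(2)$-triple $(e,h,f)$ in $\fs_0$ and take
\[
X=e\otimes\sum_i\xi_{2i-1}\xi_{2i}+f\otimes\sum_i\xi_{2i}\xi_{2i+1},\qquad d=2 .
\]
No nonzero combination of the $\partial_i$ kills both quadratic elements. The
image lies in $\langle e,f\rangle\otimes\Lambda^1(q)$, which contains no nonzero
$sl(2)$-submodule.

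If $q=1$, the brackets $[x,x]$ with $x\in\fs_1$ span $\fs_0$, which is not
solvable. So some nonzero $[x,x]$ does not span an ideal of $\fs_0$. Take
$X=x\otimes\xi_1$ and $d=1$. Then $(\ad X)^2\partial_1=\pm[x,x]\otimes\xi_1$.

In case (b) we take $d=2$. For $W(n)$, $S(n)$ and $\tilde S(n)$ with $n\ge4$, let
\[
X=\sum_{i\in\ZZ/n}\xi_i\xi_{i+1}\xi_{i+2}\,\partial_{i+3}\in S(n)(2).
\]
The $[\partial_j,X]$ are nonzero and have no monomial in common. They span a
space of dimension $n$ in $S(n)(1)$, which is an irreducible $sl(n)$-module of
dimension $n(n+1)(n-2)/2>n$.

For $W(3)$, let $X=\xi_1\xi_2\xi_3\partial_1$. The image is
$\Lambda^2(3)\,\partial_1$, and $\ad(\xi_1\partial_2)$ moves each of its nonzero
vectors out of it.

For $H(n)$ we have $H(n)(j)=\Lambda^{j+2}\CC^n$, and $H(n)(-1)$ acts by
contraction. Let $n\ge6$ and $\theta=\sum_i\xi_{2i-1}\xi_{2i}$. Take $X=\theta^2$
for even $n$, and $X=\theta^2+\xi_1\xi_3\xi_5\xi_n$ for odd $n$. No nonzero
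vector contracts $X$ to zero. The image has dimension $n$, whereas each
$so(n)$-constituent of $\Lambda^3\CC^n$ has larger dimension.
\qed

\begin{lemma}\label{l:pos}
Let $w\in\Lambda Y$ be nonzero, homogeneous of degree $\le0$, and killed by
$\gr I_0$. Then its image in $\Lambda(Y/\gr I_1)$ is not zero.
\end{lemma}

\pf We first show that $\supp w\subset Y(0)$. Take $X$ from Lemma \ref{l:X}, and
split $Y$ into Jordan strings of $\ad X$ made of homogeneous vectors. Make each
string an irreducible $sl(2)$-module with raising operator $\ad X$, and call $h$
the weight. On a string of length $\ell$ starting in degree $j$,
\[
\deg=c+\frac d2\,h,\qquad\mbox{where}\quad c=j+\frac d2(\ell-1).
\]
We have $c\ge0$. This is clear if $j\ge0$, and for $j=-1$ injectivity gives
$\ell\ge1+2/d$.

Extend $c$ and $h$ additively to $\Lambda Y$. The $sl(2)$-action preserves $c$.
Since $w$ is killed by the raising operator, its components all have $h\ge0$. As
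$\deg w\le0$, they have $c=h=0$. So $\deg w=0$, and $w$ involves only strings
with $c=0$. These strings lie in
\[
Y(-1)\oplus Y(0)\oplus(\ad X)^{2/d}\,Y(-1).
\]
The support of $w$ is graded and stable under $\gr I_0$. By Lemma \ref{l:X} it
has no component of degree $1$. Since $\deg w=0$, it then has no component of
degree $-1$ either.

For $H(5)$ we average five such inequalities. Use orthonormal coordinates. Then
$Y(-1)$ has the basis $\xi_j$, and $Y(1)$ has the basis
$\eta_{ij}=\eta_{ji}=\prod_{k\ne i,j}\xi_k$ with $i\ne j$. There is nothing in
higher degree. The element $X_i=\prod_{k\ne i}\xi_k$ sends $\xi_j$ to
$\pm\eta_{ij}$ for $j\ne i$, and it kills $\xi_i$, $Y(0)$ and $Y(1)$. Its weight
$h_i$ is $-1$ on these $\xi_j$, $+1$ on these $\eta_{ij}$, and $0$ on $Y(0)$ and
on the other basis vectors. Consider a monomial of $w$ with $a$ factors from
$Y(-1)$ and $b$ factors from $Y(1)$. Summing the inequalities $h_i\ge0$ gives
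$2b-4a\ge0$. Together with $b-a\le0$ this forces $a=b=0$.

It remains to see that $\supp w\cap\gr I_1=0$. In case (b) this holds because
$(\gr I_1)(0)=0$. In case (a), the intersection lies in $(\gr I_1)(0)=\fs_1$. It
is killed by $\fs_1\otimes\xi_1\subset(\gr I_0)(1)$, since the support is stable
and has no component of degree $1$. So it lies in $\{y\in\fs_1:[y,\fs_1]=0\}$,
which is a proper ideal of $\fs$, hence zero. Thus $\supp w$ embeds in
$Y/\gr I_1$, and the image of $w$ is not zero.
\qed

We can now finish the proof of Proposition \ref{p:inert}. Let $\Omega^j$ be
spanned by the vectors $x_1\cdots x_k\cdot1$ with $x_i\in\g^{j_i}$ and
$\sum j_i\ge j$. Reordering a product does not lower this sum. So $\Omega^j$ is
spanned by ordered products of distinct vectors from a basis of $\g_1$ adapted to
the filtration, of total degree at least $j$. In particular $\Omega^j=0$ for
large $j$.

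Let $0\ne\varphi\in\ker\pi_I$, and let $w\in\Lambda Y$ be the lowest term of
$\varphi(1)\in\Lambda\g_1$. It is killed by $\gr I_0$, and its image in
$\Lambda(Y/\gr I_1)$ is zero. By Lemma \ref{l:pos} it has positive degree, so
that $\varphi(1)\in\Omega^1$. Therefore $\varphi(\Omega^j)\subset\Omega^{j+1}$
for all $j$, and $\varphi$ is nilpotent.
\qed

\section{On the decomposition of $\Omega$\label{s:main}}

Let $\g$ be arbitrary. An ideal $\fa$ is a \emph{basic ideal} if $[\fa,\fa]=\fa$
and the quotient of $\fa$ by its centre $Z(\fa)$ is basic. For example $sl(n|n)$
is a basic ideal of $gl(n|n)$ for $n\ge2$. Every ideal of such an $\fa$ is
central or equal to $\fa$.

\begin{prop}\label{p:split}
There are finitely many basic ideals $\fa^{(1)},\dots,\fa^{(r)}$, and they
commute with each other. Their centres are even and act trivially on $\Omega$.
Let $\fb$ be their sum, let $\fc$ be the centralizer of $\fb$ in $\g_1$, and put
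$\fs^{(i)}=\fa^{(i)}/Z(\fa^{(i)})$. Then
\[
\g_1=\fa^{(1)}_1\oplus\dots\oplus\fa^{(r)}_1\oplus\fc,\qquad
\Omega(\g)\simeq\Omega(\fs^{(1)})\otimes\dots\otimes\Omega(\fs^{(r)})
\otimes\Lambda\fc ,
\]
the second formula being an isomorphism of $\fb$-modules. For
$\chi=(\chi_1,\dots,\chi_r)$ with $\chi_i\in\cX(\fs^{(i)})$, the subspace
\begin{equation}\label{eq:Omegachi}
\Omega_\chi=P_{\chi_1}\otimes\dots\otimes P_{\chi_r}\otimes\Lambda\fc
\end{equation}
is a $\g$-submodule, and the projection $e_\chi$ onto it is central in $E(\g)$.
\end{prop}

\pf Let $\fa$ be a basic ideal and $\fs=\fa/Z(\fa)$. Over the reductive algebra
$\fs_0$, a nontrivial irreducible module has no extension with a trivial one. By
(F2), $Z(\fa)_1$ is thus a direct summand of $\fa_1$. Since
$\fa_1=[\fa_0,\fa_1]$, it is zero. As $Z(\fa)$ is an ideal of $\g$, it commutes
with $\g_1$ and acts trivially on $\Omega$.

The same splitting gives $\g_1=\fa_1\oplus\g_1^{\fa_0}$. For $x\in\g_1^{\fa_0}$,
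the map $\ad x:\fa_1\to\fa_0$ is $\fa_0$-equivariant, so it vanishes by (F2).
Hence $\g_1^{\fa_0}$ commutes with $\fa$.

If $\fa'$ is another basic ideal, then $[\fa,\fa']\subset\fa\cap\fa'$ is central
in $\fa$. Since $\fa$ is perfect, $[\fa,\fa']=0$. This gives the finiteness and
the decomposition of $\g_1$. The formula for $\Omega(\g)$ follows from the
Poincar\'e--Birkhoff--Witt theorem, and it agrees with the corresponding
factorization of $\Lambda\g_1$.

By Lemma \ref{l:comm} there is no nonzero homomorphism between distinct summands
of $\Omega(\fs^{(i)})$. So $\Hom_\fb(\Omega_\chi,\Omega_{\chi'})=0$ for
$\chi\ne\chi'$. For $x\in\g$, the map $e_{\chi'}\circ x$ from $\Omega_\chi$ to
$\Omega_{\chi'}$ is a $\fb$-homomorphism, because $[x,\fb]\subset\fb$ preserves
$\Omega_\chi$. It is therefore zero, and $\Omega_\chi$ is a $\g$-submodule. For
the same reason every element of $E(\g)$ preserves each $\Omega_\chi$.
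\qed

\begin{theo}\label{main}
For every finite dimensional complex Lie superalgebra $\g$,
\[
\Omega(\g)=\bigoplus_{\chi\in\cX(\fs^{(1)})\times\dots\times\cX(\fs^{(r)})}
\Omega_\chi ,
\]
and the $\g$-modules $\Omega_\chi$ are indecomposable and pairwise
non-isomorphic. Their number is $\prod_iN(\fs^{(i)})$, and their characters over
$\fb$ are given by (\ref{eq:ch}) and (\ref{eq:Omegachi}). In particular,
$\Omega(\g)$ is indecomposable if and only if $\g$ has no basic ideal.
\end{theo}

\pf Let $B(\g)$ be the span of the $e_\chi$. In view of Proposition
\ref{p:split}, and since $N(\fs)\ge2$ for each basic $\fs$, it suffices to show
that every even idempotent $f\in E(\g)$ lies in $B(\g)$. We use induction on
$\dim\g$.

Suppose first that $\g$ has no nonzero inert ideal. By Proposition \ref{p:inert},
every minimal ideal is basic and lies in $\fb$. The centralizer of $\fb$ is an
ideal that contains no minimal ideal, so it is zero. Thus $\fc=0$ and
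$E(\g)\subset\bigotimes_iE(\fs^{(i)})$. This tensor product is supercommutative.
By Proposition \ref{p:basic} its local factors correspond to the $e_\chi$. So
$f\in B(\g)$.

Now let $I\ne0$ be inert, and put $\bar\g=\g/I$ and $\bar f=\pi_I(f)$. By
induction, $\bar f=\sum t_\chi e_\chi\in B(\bar\g)$ with $t_\chi\in\{0,1\}$. We
say that $\bar f$ \emph{involves} a basic ideal $\bar\fa$ of $\bar\g$ if $t_\chi$
depends on the coordinate of $\chi$ that belongs to $\bar\fa$. We will show that
every such $\bar\fa$ is the image of a basic ideal of $\g$.

Let $S=\supp\bar f(1)$. It is stable under $\bar\fa_0$, so it is the sum of its
intersections with $\bar\fa_1$ and with $\bar\g_1^{\bar\fa_0}$. The first
intersection is not zero, because $\bar f$ involves $\bar\fa$. We claim that
$S\supset\bar\fa_1$. This is clear if $\bar\fa_1$ is irreducible. Otherwise grade
$\bar\fa_1$ as in (F2), and put $\bar\g_1^{\bar\fa_0}$ in degree zero. By Lemma
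\ref{l:comm}, $\bar f(1)$ has degree zero. So $S$ is graded, and it contains
vectors of both degrees $\pm1$. The claim follows, since the two pieces are
irreducible.

By Lemma \ref{l:supp}, $\bar\fa_1$ lies in the image of $\g_1^{I_0}$. If
$x,y\in\g_1^{I_0}$, then $\ad x$ and $\ad y$ kill $I_0$ and map $I_1$ into $I_0$.
Their products vanish on $I$, so $[x,y]$ belongs to the centralizer $C$ of $I$.
The image of the ideal $C$ in $\bar\g$ therefore contains
$[\bar\fa_1,\bar\fa_1]$, and hence all of $\bar\fa$. The inverse image of
$\bar\fa$ in $C$ is an ideal of $\g$. It is a central extension of $\bar\fa$,
because $C\cap I$ is central in $C$. Its derived algebra $\fa$ is perfect and is
again a central extension of $\bar\fa$. So $\fa$ is a basic ideal of $\g$, with
the same simple quotient $\fs$ as $\bar\fa$.

A summand $P$ of $\Omega(\fs)$ defines a projection in $B(\g)$ through $\fa$, and
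one in $B(\bar\g)$ through $\bar\fa$. Their values at $1$ are the same element of
$\Lambda\fs_1$, so $\pi_I$ sends the first to the second. Now $\bar f$ is a sum
of products of such projections, for the ideals that it involves. The same sum
defines an idempotent $f'\in B(\g)$ with $\pi_I(f')=\bar f$. Since $I$ is inert,
$f-f'$ is nilpotent. Since $f'$ is central, $(f-f')^3=f-f'$. Hence $f=f'$.
\qed

Thus $\Omega$ is indecomposable for all solvable superalgebras and for all simple
ones that are not basic. It is also indecomposable for a semidirect product
$\fs\ltimes V$, where $\fs$ is basic and acts nontrivially on the abelian ideal
$V$, although $\fs$ is both a subalgebra and a quotient. The theorem does not
describe the submodules inside a given $\Omega_\chi$.

\section{On the Scasimir operator\label{s:scasimir}}

\subsection{On its place in $\Omega$}

The space $\Hom_\g(\Omega,\CC)$ has dimension one. So exactly one summand,
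$\Omega_0$, has a trivial quotient; it is the one for which every $\chi_i$ is the
character of the trivial module. If $\Sc\in\Omega$ is invariant, the map
$\Omega\to\CC\to\Omega$ that sends $1$ to $\Sc$ commutes with the $e_\chi$. The
Scasimir, when it exists, therefore lies in $\Omega_0$. The other summands account for the other
modules with an even invariant.

\begin{coro}
Let $\fs$ be basic. For each $\chi\in\cX(\fs)$ there is, up to parity, exactly
one finite dimensional simple $\hat\fs$-module with central character $\chi$ and
a nonzero $\hat\fs_0$-invariant vector. This vector is unique up to a scalar. For
other central characters there is no such module.
\end{coro}

\pf For a simple module $L$ we have
$L^{\hat\fs_0}=\Hom_{\hat\fs}(\Omega,L)$, and each $P_\chi$ has a simple head.
\qed

\subsection{On the two adjoint actions}

It was conjectured in \cite{ABF} that the nonstandard and the usual adjoint
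actions on $\cU(osp(1|2n))$ are isomorphic. We claim no novelty for that case,
for which see \cite{GL,Go}. Theorem \ref{main} gives the exact range of the
statement. The equivalence of (i) and (iv) below is a relative form of the
theorem of Djokovi\'c and Hochschild \cite{DH}.

\begin{coro}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Omega(\g)$ is completely reducible;
\item[(ii)] the trivial module is a direct summand of $\Omega(\g)$;
\item[(iii)] the nonstandard and the usual adjoint actions on $\cU(\g)$ are
isomorphic;
\item[(iv)] $\g$ is the direct sum of a Lie algebra and of superalgebras
$osp(1|2n_i)$.
\end{itemize}
\end{coro}

\pf Finite dimensional modules over a direct sum of superalgebras $osp(1|2n_i)$
are completely reducible \cite{DH}. So (iv) implies (i), which implies (ii).

Assume (ii). By Theorem \ref{main}, some $\Omega_\chi$ has dimension one. Then
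$\fc=0$, and the trivial module of each $\fs^{(i)}$ is projective, hence typical.
So $\fs^{(i)}$ has no isotropic root and equals $osp(1|2n_i)$. Complete
reducibility, applied to $\fa^{(i)}$ and then to $\g$, shows that
$Z(\fa^{(i)})=0$ and that $\g$ is the direct sum of $\fb$ and its centralizer.
The latter is even because $\fc=0$. This is (iv).

Assume (iii). For the usual action, $\cU=\CC\oplus\g\,\cU$. For $\act$, the
module $\cU$ is induced from the adjoint $\g_0$-module $\cU(\g_0)$ \cite{Go}. So
this induced module has a projection onto a trivial summand. The projection comes
from a $\g_0$-map $\cU(\g_0)\to\CC$, so it factors through the module $\Omega$
induced from $\CC$. This gives (ii).

Finally assume (iv). Both actions are compatible with tensor products, and they
coincide for a Lie algebra. We may thus take $\g=osp(1|2n)$. Right multiplication
by the Scasimir intertwines each action with the other \cite{Go}. It is
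injective, because $\cU$ has no zero divisors \cite{AL}. The two modules
therefore embed in each other. They are direct sums of finite dimensional simple
modules, so they have the same multiplicities. This gives (iii).
\qed

\subsection{On a sum rule for dimensions}

Weyl's dimension formula and (\ref{eq:ch}) give
\[
\dim P_\chi=2^{\frac12\dim\fs_1}\sum_{\nu\ {\rm dominant},\ \chi_\nu=\chi}c_\nu
\prod_{\alpha\in\Delta_0^+}\frac{(\nu,\alpha)}{(\rho_0,\alpha)} .
\]
These numbers must add up to $2^{\dim\fs_1}$, which gives a check on section
\ref{s:basic}. In the following examples the atypical summands are underlined,
and the one that contains the Scasimir comes first. As before,
$D(2,1;\alpha)\not\simeq osp(4|2)$.
\[
\begin{array}{lrcl}
sl(2|1):&2^4&=&\underline{8}+8\\
osp(3|2):&2^6&=&\underline{32}+12+20\\
D(2,1;\alpha):&2^8&=&\underline{112}+48+48+48\\
G(3):&2^{14}&=&\underline{2816}+\underline{2304}+\underline{4288}
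+192+576+1728+4480\\
F(4):&2^{16}&=&\underline{7424}+\underline{5632}+\underline{19200}
+1280+6912+8960+16128
\end{array}
\]

\end{document}
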